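\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Infinite speed of propagation]{Infinite speed of propagation for multidimensional conservation laws with Brownian flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

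\begin{abstract}
For a scalar conservation law with convex flux in one space dimension, Hoel, Karlsen, Risebro and Storr{\o}sten showed that a rough driving path can be exchanged for a much simpler one without altering the solution at a given time. For Brownian motion the simplified path has finite length, so the domain of dependence stays bounded. We prove that this breaks down in two or more dimensions. For both stochastic conservation laws of Lions, Perthame and Souganidis, the one driven by independent Brownian motions and the one driven by a single Brownian motion, the range of dependence is almost surely infinite at every positive time. The result covers every real-analytic flux for which the equation does not reduce to a one-dimensional one, and in particular the multidimensional Burgers equations. As a consequence, no path of finite variation reproduces the solution operator, and no convergent numerical method has a bounded numerical domain of dependence. The signals that travel infinitely fast do so along shock fronts.
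\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:scl}
 \begin{cases}
  \partial_t u+\sum_{i=1}^d\partial_{x_i}A_i(u)\,\dot z_i=0 &\mbox{ on } (0,\infty)\times\R^d,\\
  u(0,x)=u_0(x) &\mbox{ for } x\in\R^d,
 \end{cases}
\end{equation}
in dimension $d\ge2$. The flux $A:\R\to\R^d$ is of class $C^2$, and $z:[0,\infty)\to\R^d$ is a continuous path with $z(0)=0$. Lions, Perthame and Souganidis \cite{LPS} single out two random choices of $z$. A $d$-dimensional Brownian motion $z=(B_1,\dots,B_d)$ gives
\begin{equation}\label{eq:indep}
 du+\sum_{i=1}^d\partial_{x_i}A_i(u)\circ dB_i=0,
\end{equation}
while $z=(B,\dots,B)$, with $B$ a real Brownian motion, gives
\begin{equation}\label{eq:single}
 du+\operatorname{div}A(u)\circ dB=0.
\end{equation}
We require the equation to be nonlinear in two directions. For \eqref{eq:indep} the assumption is
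\begin{equation}\label{eq:A1}\tag{\mbox{$\mathcal A_1$}}
 A_1''(0)\,A_2''(0)\neq0,
\end{equation}
and for \eqref{eq:single} it is
\begin{equation}\label{eq:A2}\tag{\mbox{$\mathcal A_2$}}
 \mbox{$A\in C^3$, and $A''(0)$, $A'''(0)$ are linearly independent.}
\end{equation}
The model cases are the Burgers fluxes $(u^2/2,u^2/2)$ and $(u^2/2,u^3/3)$, respectively.

Let us recall what is meant by a solution. It suffices to consider data in $\U=L^1(\R^d;[0,1])$. For a piecewise linear path, let $S^z_{s,t}$ be the map that carries a Kru\v{z}kov entropy solution \cite{Daf} from time $s$ to time $t$. By \cite[Theorem~3.2]{LPS}, there is a constant $C$, depending only on $d$ and $A$, such that
\begin{equation}\label{eq:LPS}
 \norm{S^z_{s,t}u_0-S^{\tilde z}_{s,t}u_0}_{L^1}
 \le C\left(1+\abs{u_0}_{BV}+\norm{u_0}_{L^2}^2\right)\left(\eta+\sqrt\eta\,\right),
 \quad \eta=\max_{[s,t]}\abs{z-\tilde z}.
\end{equation}
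Hence $S^z_{s,t}$ extends by continuity to all continuous paths and all data in $\U$. The function $t\mapsto S^z_{0,t}u_0$ is continuous in $L^1$, and it is the \emph{pathwise entropy solution} of \cite{LPS}. The extended operators conserve mass, commute with translations, satisfy $S^z_{t,t'}S^z_{s,t}=S^z_{s,t'}$, and obey
\begin{equation}\label{eq:contr}
 \norm{(S^z_{s,t}u_0-S^z_{s,t}v_0)_+}_{L^1}\le\norm{(u_0-v_0)_+}_{L^1}.
\end{equation}

One basic property of hyperbolic equations does not obviously survive this limit. In Kru\v{z}kov's theory, a change in the data is felt only within a distance proportional to the length of the path, and a Brownian path has infinite length. A bounded domain of dependence can therefore only come from cancellations between the oscillations of $z$.

Such cancellations were found by Hoel, Karlsen, Risebro and Storr{\o}sten \cite{HKRS1}. For $d=1$ and a strictly convex flux, they showed that the solution at a given time sees only the running extrema and the endpoint of $z$, and they constructed an equivalent reduced path. For Brownian motion this path has finite variation, which is the basis of the numerical methods in \cite{HKRS2}. Independently, Gassiat, Gess, Lions and Souganidis \cite{GGLS} proved a reduction of this kind for Hamilton--Jacobi equations with convex Hamiltonians in any dimension. They deduced finite speed of propagation, addressing a question of Souganidis (see \cite{Sou}). Gassiat \cite{Gas} had shown that the speed is infinite for the nonsmooth, nonconvex Hamiltonian $\abs{p_1}-\abs{p_2}$. When $d\ge2$, conservation laws are no longer equivalent to Hamilton--Jacobi equations, and none of these results applies. As far as we know, the question was open for every flux satisfying \eqref{eq:A1} or \eqref{eq:A2}.

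We prove that both \eqref{eq:indep} and \eqref{eq:single} have infinite speed of propagation. Neither smoothness nor convexity of the flux prevents this, and it occurs for smooth data of arbitrarily small amplitude.

Here is an informal description of the mechanism, first for \eqref{eq:indep} with $A=(u^2/2,u^2/2)$. The solution with datum $\ind{\{x_1<0\}}$ is a planar shock when $B_1$ is at its running maximum, and a rarefaction fan during each excursion of $B_1$ below the maximum. Displace the shock slightly, by an amount depending on $x_2$. During an excursion, each level $\{u=\xi\}$ of the fan carries the displacement in the $x_2$ direction at its own velocity $\xi\dot B_2$. When the fan closes, the displacements of all levels are averaged. Thus the $j$th excursion widens the disturbed part of the shock by $\abs{\Delta_j}$, where $\Delta_j$ is the increment of $B_2$ over the excursion. These increments are the jumps of a Cauchy process, so $\sum\Delta_j^2<\infty$ but $\sum\abs{\Delta_j}=\infty$.

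With a single Brownian motion every $\Delta_j$ vanishes, and another idea is needed. We orient the shock so that the flux in the normal direction is convex, except on a short interval of states $[0,a]$. An excursion of depth $h$ is then no longer reversible. It widens the disturbance by roughly $ah$, and the shock is restored once $B$ has risen by a further amount of order $a^2h$. The values of $B$ at which restoration is guaranteed form a random Cantor set of measure zero. Summing over its gaps gives a widening of order $1/a$ per unit increase of the maximum, and $a$ is arbitrary.

The proofs do not linearize the equation. They follow the edge of the disturbed region by comparison with planar solutions of small slope, which are described by Hopf's formula \cite{BE}. Viewing a solution through the positions of its level sets is in the spirit of Brenier \cite{Br}. The Cantor set is one of Mandelbrot's random cutouts \cite{Man,FFS}.

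Many other aspects of \eqref{eq:scl} have been studied. Regularization by noise and long-time behavior are treated in \cite{GS,CG,GG}, and a semi-discrete approximation in \cite{GPS}. For porous medium equations with conservative noise, finite speed of propagation is the subject of \cite{GSU}. In that setting the term refers to the support of one solution, whereas our concern is the difference of two solutions.

Section~\ref{sec:main} contains the precise statements, and Section~\ref{sec:proofs} their proofs.

\section{Main results}\label{sec:main}

The following notion is the analogue of the one used in \cite{Gas,GGLS}.

\begin{definition}[Range of dependence]\label{def:range}
The \emph{range} of a map $T:\U\to L^1(\R^d)$ is the infimum of the numbers $R\ge0$ such that, for all $u_0,v_0\in\U$,
\begin{equation*}
 Tu_0=Tv_0\quad\mbox{a.e.~on }\left\{x\,:\,\operatorname{dist}\bigl(x,\operatorname{supp}(u_0-v_0)\bigr)>R\right\},
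\end{equation*}
with $\inf\emptyset=\infty$. We write $\Ran_t(z)$ for the range of $S^z_{0,t}$.
\end{definition}

If $z$ has finite variation, then Kru\v{z}kov's estimate, applied to piecewise linear interpolants of $z$, gives
\begin{equation}\label{eq:BVrange}
 \Ran_t(z)\le\max_{[0,1]}\abs{A'}\cdot\operatorname{Var}_{[0,t]}(z).
\end{equation}
Our two main theorems read as follows.

\begin{theorem}\label{thm:indep}
Suppose \eqref{eq:A1} holds, and let $z=(B_1,\dots,B_d)$ be a Brownian motion in $\R^d$. Then, almost surely, $\Ran_t(z)=\infty$ for all $t>0$.
\end{theorem}

\begin{theorem}\label{thm:single}
Suppose \eqref{eq:A2} holds, and let $z=(B,\dots,B)$ with $B$ a real Brownian motion. Then, almost surely, $\Ran_t(z)=\infty$ for all $t>0$.
\end{theorem}

\begin{remark}
The proofs only use data with values in $[0,\delta]$, where $\delta>0$ is as small as we please. The indices $1,2$ in \eqref{eq:A1} can be any two distinct indices. The state $0$ can be replaced by any state $c$, if $\U$ is replaced by $c+\U$.

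With this understood, the assumptions exclude only one-dimensional equations when $A$ is real-analytic. Indeed, if $A_i''A_j''\equiv0$ for all $i\ne j$, then at most one $A_i$ is not affine. If $A''$ and $A'''$ are everywhere linearly dependent, then $A''$ is everywhere parallel to one fixed vector. In both cases a path-dependent translation turns the equation into a family of uncoupled equations on parallel lines. We do not address one-dimensional equations here, nor equations with a general matrix of fluxes.
\end{remark}

In particular, the path reduction of \cite{HKRS1,GGLS} has no multidimensional counterpart with paths of finite length.

\begin{corollary}\label{cor:main}
In the setting of either theorem, almost surely the following statements hold for every $t>0$.
\begin{itemize}
 \item[(i)] Given $R,\varepsilon>0$, there are $u_0,v_0\in\U\cap C_c^\infty(\R^d)$ that agree on $\{\abs x>\varepsilon\}$, while $S^z_{0,t}u_0$ and $S^z_{0,t}v_0$ do not agree a.e.~on $\{\abs x>R\}$.
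 \item[(ii)] No continuous path $\tilde z$ of finite variation satisfies $S^{\tilde z}_{0,t}=S^z_{0,t}$ on $\U\cap C_c^\infty(\R^d)$.
 \item[(iii)] If $T_nu_0\to S^z_{0,t}u_0$ in $L^1_{\mathrm{loc}}$ for every $u_0\in\U\cap C_c^\infty(\R^d)$, then the ranges of the maps $T_n$ tend to infinity.
\end{itemize}
\end{corollary}

By (iii), an explicit method with a fixed stencil, mesh size $\Delta x$ and $N$ time steps can converge only if $N\Delta x\to\infty$, no matter how the path is preprocessed.

Theorem~\ref{thm:indep} comes from a deterministic lower bound. It says that the excursions which are invisible in one dimension each add to the range in two dimensions.

\begin{definition}[Regular records]\label{def:record}
A time $\tau\ge0$ is a \emph{record} if $z_1(\tau)=\max_{[0,\tau]}z_1$. A record $\tau$ is \emph{regular} if there are records $\tau_k\downarrow\tau$ and a constant $C$ such that
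\begin{equation}\label{eq:regular}
 0<\osc_{[\tau,\tau_k]}z_1\le C\bigl(z_1(\tau_k)-z_1(\tau)\bigr)\qquad\mbox{for all }k.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:path}
Suppose \eqref{eq:A1} holds. There is a constant $c=c(A)>0$ with the following property. Let $z$ be a continuous path, and let $0=t_0<s_1<t_1<\dots<s_n<t_n<t$. If $t_0,\dots,t_n$ are regular records and $z_1(s_i)=z_1(t_i)$ for $1\le i\le n$, then
\begin{equation*}
 \Ran_t(z)\ge c\sum_{i=1}^n\abs{z_2(t_i)-z_2(s_i)}.
\end{equation*}
\end{theorem}

\section{Proofs of main results}\label{sec:proofs}

The first three subsections are deterministic and serve both equations. Relations between functions of the space variables are understood almost everywhere.

\subsection{Bounded data and reduction to the plane}

Planar shocks are not integrable, and we cannot rely on a bounded domain of dependence to localize them. For a measurable $u_0:\R^d\to[0,1]$ we therefore define
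\begin{equation}\label{eq:ext}
 S^z_{s,t}u_0:=\lim_{\rho\uparrow\infty}S^z_{s,t}\bigl(u_0\ind{\{\abs x<\rho\}}\bigr),
\end{equation}
the limit being increasing. This operator preserves order, and it satisfies \eqref{eq:contr} by Fatou's lemma. It is continuous along increasing sequences, because $u_0^n\uparrow u_0$ implies $u_0^n\ind{\{\abs x<\rho\}}\to u_0\ind{\{\abs x<\rho\}}$ in $L^1$ for each $\rho$. So any increasing approximation may be used in \eqref{eq:ext}. It follows that the extended operators commute with translations and satisfy $S^z_{t,t'}S^z_{s,t}=S^z_{s,t'}$. From now on, ``solution'' refers to \eqref{eq:ext}.

We must check that data depending on fewer variables produce the expected solutions.

\begin{lemma}\label{lem:cyl}
Write $x=(x',x'')\in\R^k\times\R^{d-k}$ in some linear coordinates. Let $w=w(x')$ take values in $[0,1]$, and have compact support and bounded variation on $\R^k$. Let $z^n$ be piecewise linear paths converging to $z$ uniformly on $[s,t]$, and let $w^n=w^n(x')$ be the Kru\v{z}kov solution at time $t$ with path $z^n$ and datum $w$ at time $s$. Then $S^z_{s,t}w$ is independent of $x''$, and $w^n\to S^z_{s,t}w$ in $L^1(\R^k)$.
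\end{lemma}

\begin{proof}
We omit the subscripts $s,t$. Put $Q_\rho=(-\rho,\rho)^{d-k}$ and $w_\rho=w(x')\ind{Q_\rho}(x'')$. For fixed $n$, finite speed of propagation gives
\begin{equation*}
 \abs{Q_\rho}^{-1}\norm{S^{z^n}w_\rho-w^n\ind{Q_\rho}}_{L^1(\R^d)}\to0\qquad\mbox{as }\rho\to\infty.
\end{equation*}
For the datum $w_\rho$, the first bracket on the right of \eqref{eq:LPS} is $O(\abs{Q_\rho})$. Hence $(w^n)$ is a Cauchy sequence in $L^1(\R^k)$. Its limit $\bar w$ satisfies $\int\bar w\,dx'=\int w\,dx'$ and
\begin{equation*}
 \abs{Q_\rho}^{-1}\norm{S^{z}w_\rho-\bar w\ind{Q_\rho}}_{L^1(\R^d)}\to0.
\end{equation*}
By translation invariance, $S^zw$ is independent of $x''$. Since $S^zw\ge S^zw_\rho$, we obtain $S^zw\ge\bar w$.

It remains to show that $\int S^zw\,dx'\le\int w\,dx'$. If $\sigma<\rho$ and $c\in Q_{\rho-\sigma}$, then $S^zw_\sigma(x',x'')\le S^zw_\rho(x',x''+c)$. Integrating in $x'$ and $c$, and using conservation of mass,
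\begin{equation*}
 \abs{Q_{\rho-\sigma}}\int S^zw_\sigma(x',x'')\,dx'\le\abs{Q_\rho}\int w\,dx'\qquad\mbox{for a.e.~}x''.
\end{equation*}
Let $\rho\to\infty$, and then $\sigma\to\infty$.
\end{proof}

Fix $\delta\in(0,1]$, put $\sigma_i=(A_i(\delta)-A_i(0))/\delta$, and define
\begin{equation}\label{eq:fg}
 f(\xi)=\frac{A_1(\delta\xi)-A_1(0)}{\delta}-\sigma_1\xi,\qquad
 g(\xi)=\frac{A_2(\delta\xi)-A_2(0)}{\delta}-\sigma_2\xi.
\end{equation}
Both functions vanish at $\xi=0$ and at $\xi=1$. Most of the work concerns the equation
\begin{equation}\label{eq:plane}
 \partial_tu+\partial_xf(u)\,\dot z_1+\partial_yg(u)\,\dot z_2=0,\qquad (x,y)\in\R^2.
\end{equation}
We reserve $u$ and $v$ for its solutions with the data
\begin{equation}\label{eq:data}
 u(0)=\ind{\{x<0\}},\qquad v(0)=\ind{\{x<\max(0,-y)\}}.
\end{equation}
Then $u\le v$, and comparison with translates shows that $v(t)$ is nonincreasing in $x$ and in $y$. The \emph{edge} of the disturbance is
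\begin{equation}\label{eq:edge}
 e(t):=\inf\left\{r\in\R\,:\,u(t)=v(t)\mbox{ on }\{y>r\}\right\}\le\infty.
\end{equation}
Note that $e(0)=0$.

\begin{lemma}\label{lem:reduction}
If $r<e(t)$, there are two data in $\U$ that agree on $\{x_2>0\}$, and whose solutions of \eqref{eq:scl} at time $t$ do not agree on $\{x_2>r+\sigma_2z_2(t)\}$. In particular, $\Ran_t(z)\ge e(t)+\sigma_2z_2(t)$.
\end{lemma}

\begin{proof}
Truncate the data \eqref{eq:data} to a large disc. By \eqref{eq:ext}, their solutions at time $t$ still do not agree on $\{y>r\}$. Multiply these solutions by $\delta$ and translate them by $(\sigma_1z_1(t),\sigma_2z_2(t))$. The results are solutions for the flux $(A_1,A_2)$, which settles the case $d=2$. If $d>2$, Lemma~\ref{lem:cyl} shows that they are also solutions of \eqref{eq:scl}, when regarded as functions on $\R^d$. A second truncation of the data finishes the proof.
\end{proof}

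\subsection{Planar fronts}

A \emph{front of width at most $b$} is a nonincreasing function $U:\R\to[0,1]$ that equals $1$ on $(-\infty,-b)$ and $0$ on $(b,\infty)$. Its \emph{potential} is
\begin{equation}\label{eq:potential}
 M(\xi)=\int_\R\bigl(\min\{U(x),\xi\}-\xi\ind{\{x<0\}}\bigr)\,dx,\qquad0\le\xi\le1.
\end{equation}
Thus $M$ is concave, $M(0)=0$, and $M'(\xi)\in[-b,b]$ is the position at which $U$ crosses the level $\xi$. The potential is linear exactly when $U$ is a single shock, which is then located at $M(1)$.

\begin{lemma}\label{lem:front}
Let $q\in\R$ and $\Phi(t,\xi)=f(\xi)z_1(t)+qg(\xi)z_2(t)$. Let $U_0$ be a front of width at most $b$. On a time interval $[s_0,s_1]$, the solution of \eqref{eq:plane} with datum $U_0(x+qy)$ has the form $U(t,x+qy)$. Here $U(t)$ is a front of width at most $b'=b+C\osc_{[s_0,s_1]}z$, with $C=C(f,g,q)$. Moreover, if $M(t)$ is the potential of $U(t)$, then:
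\begin{itemize}
 \item[(i)] $M(t,\xi)-\Phi(t,\xi)$ is nondecreasing in $t$, and $M(t,1)$ is constant.
 \item[(ii)] If the functions $\bar M(t)$ are concave, $\bar M-\Phi$ is nondecreasing in $t$, and $\bar M(s_0)\ge M(s_0)$, then $\bar M\ge M$ on $[s_0,s_1]$.
 \item[(iii)] If $L>2b'$, then replacing $U_0$ by $U_0\ind{(-L,\infty)}$ does not change the solution on $\{x+qy>-L/2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $z$ is piecewise linear, and let $U$ be the Kru\v{z}kov solution of the one-dimensional equation with flux $\partial_t\Phi(t,\cdot)$. The convex function
\begin{equation*}
 \int_x^\infty U(t,x')\,dx'=\max_{0\le\xi\le1}\{M(t,\xi)-\xi x\}
\end{equation*}
is the viscosity solution of the associated Hamilton--Jacobi equation \cite{KR}. If $z$ is affine on $[t,t']$, Hopf's formula for convex data \cite{BE} therefore says that
\begin{equation}\label{eq:Hopf}
 M(t')\mbox{ is the concave envelope of }M(t)+\Phi(t')-\Phi(t)\mbox{ on }[0,1].
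\end{equation}
This implies (i) and (ii). Apply (ii) to
\begin{equation*}
 \bar M(t,\xi)=M(s_0,\xi)+\Phi(t,\xi)-\Phi(s_0,\xi)+C'\xi(1-\xi)\osc_{[s_0,s_1]}z,
\end{equation*}
which is concave in $\xi$ if $C'=C'(f,g,q)$ is large. The concave functions $M(t)\le\bar M(t)$ have the same boundary values, so $\abs{\partial_\xi M}\le\sup\abs{\partial_\xi\bar M}\le b'$. This is the bound on the width. By reflection, the solution with datum $\ind{(-L,\infty)}$ takes the values $0$ and $1$ to the left and right of $[-L-b',-L+b']$, respectively. If $L>2b'$, it can be glued to $U$ at $-L/2$, near which both equal $1$. This gives (iii).

For continuous $z$, take piecewise linear interpolants $z^n$, and note that the bound $b'$ holds for all of them. Apply Lemma~\ref{lem:cyl} to $U_0\ind{(-L,\infty)}$, and let $L\uparrow\infty$. We obtain the form of the solution, the bound on the width, (iii), and the convergence of the potentials $M^n(t)\to M(t)$. Hence (i) holds. For (ii), induction based on \eqref{eq:Hopf} shows that $M^n\le\bar M$ at the nodes of $z^n$, and any given time can be included among the nodes.
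\end{proof}

In the rest of this subsection and in the next, we assume that $f$ is convex up to a small error. Precisely, there are concave functions $P,N$ vanishing at $0$ and $1$, and constants $c_0>0$ and $0\le\kappa\le\frac12$, such that
\begin{equation}\label{eq:PN}
 f=N-P,\qquad P(\xi)\ge c_0\,\xi(1-\xi),\qquad N\le\tfrac\kappa4P.
\end{equation}
We call $t$ a \emph{$\kappa$-record} if
\begin{equation}\label{eq:cone}
 z_1(t)-z_1(s)\ge\tfrac\kappa2\bigl(z_1(t)-z_1(s')\bigr)\qquad\mbox{whenever }0\le s\le s'\le t.
\end{equation}
Every $\kappa$-record is a record, and the two notions coincide when $\kappa=0$. A $\kappa$-record $\tau$ is \emph{regular} if \eqref{eq:regular} holds for a sequence of $\kappa$-records $\tau_k\downarrow\tau$.

At a $\kappa$-record, narrow fronts have collapsed into shocks.

\begin{lemma}\label{lem:collapse}
Let $t$ be a $\kappa$-record, let $s_0\le t$, and let $U,M$ be as in Lemma~\ref{lem:front} with $q=0$. If
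\begin{equation*}
 M(s_0,\xi)-\xi M(s_0,1)\le\tfrac12\bigl(z_1(t)-z_1(s_0)\bigr)P(\xi),\qquad0\le\xi\le1,
\end{equation*}
then $U(t)=\ind{(-\infty,M(s_0,1))}$. In particular, $u(t)=\ind{\{x<0\}}$ at every $\kappa$-record.
\end{lemma}

\begin{proof}
For $s_0\le s\le t$, put $D(s)=z_1(t)-z_1(s)$ and $\bar D(s)=\max_{[s,t]}D$. Define
\begin{equation*}
 \bar M(s,\xi)=\xi M(s_0,1)+\bigl(D(s)-\tfrac\kappa4\bar D(s)\bigr)P(\xi)+\bigl(\bar D(s)-D(s)\bigr)N(\xi).
\end{equation*}
By \eqref{eq:cone}, $D-\frac\kappa4\bar D\ge\frac12D\ge0$. So $\bar M(s)$ is concave and $\bar M(s_0)\ge M(s_0)$. Up to a term independent of $s$, the difference $\bar M-\Phi$ equals $-\bar D(s)(\frac\kappa4P-N)$, which is nondecreasing in $s$. Lemma~\ref{lem:front}~(ii) gives $M(t,\xi)\le\bar M(t,\xi)=\xi M(s_0,1)$. The reverse inequality holds by concavity.
\end{proof}

\subsection{The motion of the edge}

Near its edge, the disturbance $v-u$ may be extremely small and may involve only a few levels. The next lemma shows that just after a regular $\kappa$-record it dominates, up to a negligible error, a tilted shock of full height.

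\begin{lemma}\label{lem:renewal}
Let $\tau$ be a regular $\kappa$-record with associated sequence $\tau_k$, and let $r<e(\tau)$. Then there are positive numbers $q_k\to0$ such that
\begin{equation}\label{eq:renewal}
 \norm{\bigl(\ind{\{x<q_k(r-y)\}}-v(\tau_k)\bigr)_+}_{L^1(\R^2)}=o(q_k).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:collapse}, $v(\tau_k)\ge u(\tau_k)=\ind{\{x<0\}}$. Since $v(0)\ge\ind{\{x+y<0\}}$, Lemma~\ref{lem:front} provides $b>0$ such that $v(\tau_k)=1$ on $\{x+y<-b\}$ for all $k$. Put $Y=2(\abs r+b)$. If $0<q_k\le\frac12$, the integrand in \eqref{eq:renewal} then vanishes outside the triangle
\begin{equation}\label{eq:triangle}
 \left\{r-Y<y<r,\ 0<x<q_k(r-y)\right\}.
\end{equation}

As $u(\tau)=\ind{\{x<0\}}$ and $r<e(\tau)$, the function $v(\tau)$ is positive on a subset of $\{x>0,\,y>r\}$ of positive measure. By monotonicity there is $\theta\in(0,1)$ such that $v(\tau)\ge\theta$ on $\{x<\theta,\,y<r\}$. Set $K=2Y/c_0$ and $\varepsilon_k=(z_1(\tau_k)-z_1(\tau))/K$, so that $0<\varepsilon_k\to0$. With $L$ to be chosen, define
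\begin{equation*}
 w(x,y)=\ind{(r-Y,r)}(y)\left(\ind{(-L,0)}(x)+\theta\,\ind{(0,r-y)}(x)\right).
\end{equation*}
For large $k$ we have $v(\tau,\varepsilon_kx,y)\ge w(x,y)$. Rescaling $x$ by $\varepsilon_k$ amounts to dividing $z_1$ by $\varepsilon_k$. Therefore
\begin{equation}\label{eq:rescaled}
 v(\tau_k,\varepsilon_kx,y)\ge\bigl(S^{\zeta^k}_{\tau,\tau_k}w\bigr)(x,y),
 \qquad\zeta^k=\left(\frac{z_1-z_1(\tau)}{\varepsilon_k},\,z_2-z_2(\tau)\right),
\end{equation}
where $S$ is now the solution operator of \eqref{eq:plane}.

Let $w_k$ be the solution at time $\tau_k$ with the same datum $w$ and the path $(\zeta_1^k,0)$. The datum is independent of $k$, the constant in \eqref{eq:LPS} is independent of the paths, and $\max_{[\tau,\tau_k]}|\zeta^k_2|\to0$. Hence
\begin{equation}\label{eq:freeze}
 \norm{S^{\zeta^k}_{\tau,\tau_k}w-w_k}_{L^1(\R^2)}\to0.
\end{equation}
The function $w_k$ is found by solving a one-dimensional equation on each line $y=\mathrm{const}$. For $r-Y<y<r$, the datum on this line is a front of width at most $Y$, truncated at $-L$. The potential of the front is $M(\xi)=(r-y)\min\{\xi,\theta\}$, and
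\begin{equation*}
 M(\xi)-\xi M(1)\le Y\xi(1-\xi)\le\tfrac12KP(\xi)=\tfrac12\zeta_1^k(\tau_k)P(\xi).
\end{equation*}
Condition \eqref{eq:cone} is unaffected by the rescaling. By \eqref{eq:regular}, the oscillation of $\zeta^k_1$ on $[\tau,\tau_k]$ is bounded, so we can fix $L$ such that Lemma~\ref{lem:front}~(iii) applies for every $k$. Lemma~\ref{lem:collapse} now shows that $w_k=1$ on $\{r-Y<y<r,\ 0<x<\theta(r-y)\}$.

Take $q_k=\theta\varepsilon_k$. By \eqref{eq:rescaled} and \eqref{eq:freeze}, the integral of $1-v(\tau_k)$ over \eqref{eq:triangle} is $o(\varepsilon_k)=o(q_k)$.
\end{proof}

This reduces the motion of the edge to a one-dimensional question. Denote by $M^q_s(t)$, $t\ge s$, the potential in Lemma~\ref{lem:front} for the datum $U_0=\ind{(-\infty,0)}$ prescribed at time $s$. It is concave and vanishes at $\xi=0$ and $\xi=1$, so it is nonnegative. Write $M^0(t)=M^0_0(t)$ for the potential of $u(t)$.

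\begin{lemma}\label{lem:advance}
Let $\tau$ be a regular $\kappa$-record with associated sequence $\tau_k$, and let $t>\tau$. Then $e(t)\ge e(\tau)$. More generally, suppose $\xi\in(0,1]$ and $G\in\R$ are such that
\begin{equation}\label{eq:G}
 M^q_{\tau_k}(t,\xi)-M^0(t,\xi)\ge q\,\xi\,G\qquad\mbox{for all $q>0$ and all large $k$.}
\end{equation}
Then $e(t)\ge e(\tau)+G$.
\end{lemma}

\begin{proof}
The first claim is the case $\xi=1$, $G=0$ of the second. Let $r<e(\tau)$, take $q_k$ from Lemma~\ref{lem:renewal}, and let $p_k$ be the solution at time $t$ with datum $\ind{\{x<q_k(r-y)\}}$ at time $\tau_k$. By \eqref{eq:contr}, $\norm{(p_k-v(t))_+}_{L^1}=o(q_k)$. On the other hand, \eqref{eq:potential} and \eqref{eq:G} give, for each $y$,
\begin{align*}
 \int_\R(p_k-u(t))_+\,dx&\ge\int_\R\bigl(\min\{p_k,\xi\}-\min\{u(t),\xi\}\bigr)\,dx\\
 &=M^{q_k}_{\tau_k}(t,\xi)+q_k\xi(r-y)-M^0(t,\xi)\ge q_k\,\xi\,(r+G-y).
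\end{align*}
If $e(t)<r+G$, then $u(t)=v(t)$ for $y$ in a nonempty open interval to the left of $r+G$. Integration over this interval gives $\norm{(p_k-v(t))_+}_{L^1}\ge cq_k$ with $c>0$, a contradiction. So $e(t)\ge r+G$ for every $r<e(\tau)$.
\end{proof}

\subsection{Independent Brownian motions}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Choose $\delta$ so that $A_1''$ and $A_2''$ do not vanish on $[0,\delta]$. After reflecting $x_1$ if necessary, $f''>0$ on $[0,1]$. Then \eqref{eq:PN} holds with $P=-f$, $N=0$ and $\kappa=0$. Also $g(\frac12)\neq0$.

Fix $1\le i\le n$ and put $\Delta_i=z_2(t_i)-z_2(s_i)$. Let $\tau_k$ be the sequence associated with the regular record $t_{i-1}$. For large $k$ we have $\tau_k<s_i$. Since $z_1(s_i)=z_1(t_i)$, Lemma~\ref{lem:front}~(i) gives
\begin{equation*}
 M^q_{\tau_k}(t_i)\ge M^q_{\tau_k}(s_i)+q\Delta_i\,g\ge q\Delta_i\,g.
\end{equation*}
By Lemma~\ref{lem:collapse}, $M^0(t_i)=0$. Applying Lemma~\ref{lem:advance} with $\xi=\frac12$ and with $\xi=1$, we find
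\begin{equation}\label{eq:gainI}
 e(t_i)\ge e(t_{i-1})+2\bigl(g(\tfrac12)\Delta_i\bigr)_+.
\end{equation}
Moreover $e(t)\ge e(t_n)$. By Lemma~\ref{lem:reduction},
\begin{equation*}
 \Ran_t(z)\ge2\sum_{i=1}^n\bigl(g(\tfrac12)\Delta_i\bigr)_++\sigma_2z_2(t).
\end{equation*}
Reflecting $x_2$ changes the signs of $g$ and $\sigma_2$, but not the range. The average of the two resulting inequalities is the assertion, with $c=\abs{g(\frac12)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
For $p>0$, a real Brownian motion rises by $p$ before it falls by $p$ with probability $\frac12$. By Blumenthal's zero--one law, this almost surely happens for a sequence $p\downarrow0$. So $0$ is a regular record. By the strong Markov property, so is the first record after each rational time. Thus, almost surely, the right endpoint of every excursion interval of $B_1$ below its running maximum is a regular record.

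Let $T_\ell$ be the first time that $B_1$ reaches $\ell$. The process $\ell\mapsto B_2(T_\ell)$ is a symmetric Cauchy process \cite{Spi}, whose jumps are the increments of $B_2$ over the excursion intervals. Its L\'evy measure is $d\Delta/(\pi\Delta^2)$, so the absolute values of its jumps have infinite sum on every interval $(0,\ell)$. Given $t>0$, choose $\ell>0$ with $T_\ell<t$. Applying Theorem~\ref{thm:path} to finite families of excursion intervals contained in $(0,T_\ell)$, we obtain $\Ran_t(z)=\infty$.
\end{proof}

\begin{remark}
The reduced path of \cite{HKRS1} is allowed to depend on a Lipschitz bound for the data. This freedom does not help once shocks have had time to form. Replace \eqref{eq:data} by $U_0(x)$ and $\max\{U_0(x),U_0(x+y)\}$, where $U_0$ is a Lipschitz front whose potential vanishes at $1$. By Lemma~\ref{lem:collapse}, there is $\ell>0$ such that $u=\ind{\{x<0\}}$ at all records from $T_\ell$ on. Starting from $T_\ell$, the proof of \eqref{eq:gainI} is unchanged, and $e(t)=\infty$ for all $t>T_\ell$. The truncations in Lemma~\ref{lem:reduction} can be made with a uniform Lipschitz bound.
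\end{remark}

\subsection{A single Brownian motion}

Assume \eqref{eq:A2}, and let $z_1=z_2=B$. Linear changes of the space variables preserve the form of \eqref{eq:single} and the finiteness of the range. So we may assume that $A''(0)=(0,-1,0,\dots,0)$ and $A'''(0)=(1,0,\dots,0)$. Fix $\delta$ so small that the functions in \eqref{eq:fg}, the first of which we now call $f_0$, satisfy
\begin{equation*}
 g''<0,\qquad f_0''=-\lambda g'',\qquad\lambda(0)=0,\qquad\lambda'>0\qquad\mbox{on }[0,1],
\end{equation*}
for some $\lambda\in C^1([0,1])$. In particular $f_0$ is convex.

For small $a>0$, put $\gamma=\lambda(a)$ and perform the shear $x_1\mapsto x_1+\gamma x_2$. It does not affect $x_2$, $g$ or $\sigma_2$, and it replaces $f_0$ by
\begin{equation*}
 f=f_0+\gamma g,\qquad f''(\xi)=\abs{g''(\xi)}\bigl(\lambda(\xi)-\lambda(a)\bigr).
\end{equation*}
Below, $c$, $C$, $c_1$, $C_1$, $C_2$ are positive constants independent of $a$. We have
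\begin{equation}\label{eq:inflection}
 c\le\frac{f''(\xi)}{\xi-a}\le C,\qquad0<\gamma\le Ca.
\end{equation}
Define $P$ and $N$ by $-P''=(f'')_+$ and $-N''=(f'')_-$, with zero boundary values. The Green function of $-d^2/d\xi^2$ on $(0,1)$, at the points $\xi$ and $\xi'$, lies between $\xi(1-\xi)\xi'(1-\xi')$ and $\xi(1-\xi)$. Hence $P\ge c\,\xi(1-\xi)$ and $N\le Ca^2\xi(1-\xi)$. For small $a$, \eqref{eq:PN} therefore holds with
\begin{equation}\label{eq:kappa}
 \kappa=C_1a^2.
\end{equation}
From here on $u$, $v$ and $e$ refer to this $f$, so they depend on $a$.

Let $T_\ell$ be the first time that $B$ reaches $\ell$. Enumerate the excursions of $B$ below its running maximum. The $j$th one starts from the level $\ell_j$, has depth $h_j$, and ends at time $t_j$. Indexed by their levels, the excursions form a Poisson process, and the pairs $(\ell_j,h_j)$ have intensity $d\ell\,dh/h^2$ \cite[Chapter~XII]{RY}. We call the elements of
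\begin{equation*}
 \Z=[0,\infty)\setminus\bigcup_j\,(\ell_j,\ell_j+\kappa h_j)
\end{equation*}
\emph{free levels}. The lengths of the removed intervals have intensity $\kappa s^{-2}ds$, with $\kappa<1$. By \cite{Man,FFS} (see also \cite[Chapter~7]{Ber}), $\Z$ is then distributed as the closed range of a stable subordinator of index $1-\kappa$. Thus $\Z$ is almost surely perfect, and a fixed positive level is almost surely not free. The generalized arcsine law \cite[Chapter~3]{Ber} gives, for $0<\alpha<\beta$,
\begin{equation}\label{eq:arcsine}
 \PP\bigl(\Z\cap(\alpha,\beta)\ne\emptyset\bigr)
 =\frac{\sin\pi\kappa}{\pi}\int_{\alpha/\beta}^1s^{-\kappa}(1-s)^{\kappa-1}\,ds
 \ge\frac{\sin\pi\kappa}{\pi\kappa}\left(1-\frac\alpha\beta\right)^{\kappa}.
\end{equation}

A free level is called \emph{regular} if it is the limit of a strictly decreasing sequence of free levels. Only countably many free levels are not regular. Since $\Z$ is perfect, every open interval that meets $\Z$ contains a regular level. For the same reason, $0$ and the right endpoints of the gaps of $\Z$ are regular.

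\begin{lemma}\label{lem:free}
If $\ell$ is a regular level, then $T_\ell$ is a regular $\kappa$-record.
\end{lemma}

\begin{proof}
Let $\ell$ be any free level, let $s\le s'\le T_\ell$, and put $\ell^*=\max_{[0,s']}B$. If $B(s')<\ell^*$, then $s'$ belongs to an excursion from the level $\ell^*<\ell$, whose depth is at most $(\ell-\ell^*)/\kappa$. So in all cases
\begin{equation*}
 \ell-B(s')\le(1+\kappa^{-1})(\ell-\ell^*)\le2\kappa^{-1}(\ell-B(s)),
\end{equation*}
and $T_\ell$ is a $\kappa$-record. Now suppose that free levels $\ell^k$ decrease strictly to $\ell$. Taking $t=T_{\ell^k}$ and $s=T_\ell$ in \eqref{eq:cone}, we see that $B$ oscillates by at most $2(\ell^k-\ell)/\kappa$ on $[T_\ell,T_{\ell^k}]$. This is \eqref{eq:regular}. It also forces $T_{\ell^k}\downarrow T_\ell$, since $B$ is not constant on any interval.
\end{proof}

An excursion that starts shortly after a regular level pushes the edge forward.

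\begin{lemma}\label{lem:gain}
There is $c_1>0$ such that, for all small $a$, the following holds. If $\ell$ is a regular level and $\ell_j-a^3h_j<\ell<\ell_j$, then
\begin{equation*}
 e(t_j)\ge e(T_\ell)+c_1ah_j.
\end{equation*}
\end{lemma}

\begin{proof}
Write $h=h_j$, and let $\bar t$ be the time at which the excursion is deepest. Then $h':=\ell-B(\bar t)$ satisfies $0<h-h'<a^3h$. By Lemma~\ref{lem:front}~(i),
\begin{equation*}
 M^0(\bar t)\ge-h'f,\qquad M^0(t_j)\ge M^0(\bar t)+hf.
\end{equation*}
Concavity gives $M^0(\bar t,\frac a2)\ge\frac12M^0(\bar t,a)$. By \eqref{eq:inflection} and $f(0)=0$, we have $f(\frac a2)-\frac12f(a)\ge ca^3$ and $\abs{f(a)}\le Ca$. Consequently, for small $a$,
\begin{equation}\label{eq:M0}
 M^0(t_j,\tfrac a2)\ge h\bigl(f(\tfrac a2)-\tfrac12f(a)\bigr)+\tfrac12(h-h')f(a)\ge ca^3h.
\end{equation}

Let $\tau_k$ be the sequence associated with $T_\ell$, with $k$ so large that $\tau_k<t_j$. For $q>0$ and $s\ge\tau_k$, define
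\begin{equation*}
 H(s)=\Bigl(B(s)-\max_{[\tau_k,s]}B\Bigr)f_0,\qquad
 \bar M(s)=\frac{\gamma M^q_{\tau_k}(s)+qH(s)}{\gamma+q}.
\end{equation*}
Since $f_0$ is convex and nonpositive, $H(s)$ is concave and $H-Bf_0$ is nondecreasing in $s$. Furthermore $\gamma(f+qg)+qf_0=(\gamma+q)f$. Hence $\bar M(s)$ is concave and $\bar M-Bf$ is nondecreasing in $s$. Also $M^0(\tau_k)=0=\bar M(\tau_k)$. So $M^0\le\bar M$ by Lemma~\ref{lem:front}~(ii). As $H(t_j)=0$, this means that
\begin{equation*}
 M^q_{\tau_k}(t_j)-M^0(t_j)\ge\frac q\gamma M^0(t_j).
\end{equation*}
By \eqref{eq:M0} and $\gamma\le Ca$, condition \eqref{eq:G} holds with $\xi=a/2$ and $G=c_1ah$. Lemma~\ref{lem:advance} concludes the proof.
\end{proof}

The gain has to survive until the next free level. It\^o's formula shows that the edge is unlikely to retreat much in a short time.

\begin{lemma}\label{lem:retreat}
Let $0\le\hat u_0\le\hat v_0\le1$ be deterministic data for \eqref{eq:plane}, and define $\hat e(t)$ from their solutions as in \eqref{eq:edge}. There is a constant $C_2$, independent of the data and of $a$, such that for every $p>0$, with probability at least $\frac34$,
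\begin{equation*}
 \hat e(t)\ge\hat e(0)-C_2p\qquad\mbox{for all }0\le t\le T_p.
\end{equation*}
\end{lemma}

\begin{proof}
Write $F=(f,g)$ and $X=(x,y)$. Let $w$ be a solution with an integrable datum $w_0$, and let $\phi\in C_c^\infty(\R^2)$. We first derive the It\^o form of the equation,
\begin{equation}\label{eq:Ito}
\begin{split}
 d\int\phi\,w\,dX={}&\left(\int\!\!\int_0^{w}F'(\xi)\cdot\nabla\phi\,d\xi\,dX\right)dB\\
 &+\frac12\left(\int\!\!\int_0^{w}F'(\xi)\cdot D^2\phi\,F'(\xi)\,d\xi\,dX\right)dt.
\end{split}
\end{equation}
For a piecewise linear real path $\zeta$ in place of $B$, the function $\chi=\ind{\{0<\xi<w\}}$ satisfies the kinetic equation $\partial_t\chi+\dot\zeta F'\cdot\nabla\chi=\partial_\xi m$, where $m\ge0$ has total mass at most $\frac12\norm{w_0}_{L^2}^2$ \cite[Section~2]{LPS}. Given a partition $(s_i)$ of $[0,t]$, test this equation on $[s_i,s_{i+1}]$ with $\phi(X+F'(\xi)(\zeta(s_{i+1})-\zeta(s)))$. Sum over $i$ and let $\zeta\to B$ uniformly. With $\Delta_iB=B(s_{i+1})-B(s_i)$, the result is
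\begin{equation*}
 \sum_i\abs{\int\phi\,w(s_{i+1})\,dX-\int\!\!\int_0^{w(s_i)}\phi\bigl(X+F'(\xi)\Delta_iB\bigr)\,d\xi\,dX}
 \le C_{\phi,w_0}\max_i\osc_{[s_i,s_{i+1}]}B.
\end{equation*}
Expand $\phi$ to second order and refine the partition. Since $w$ is adapted and continuous in $L^1$, the Riemann sums converge in probability, and \eqref{eq:Ito} follows.

Let $r<\hat e(0)$ and $\Lambda=C_2p$. Pick a point $X_0$ in the support of $\hat v_0-\hat u_0$ with second coordinate larger than $r$. By comparison, we may replace $\hat v_0$ by $\hat u_0$ outside the disc $\{\abs{X-X_0}<\Lambda/2\}$. Put $\mu=\int(\hat v_0-\hat u_0)\,dX>0$. Choose $\phi\ge0$ equal to $1$ on this disc and supported in $\{\abs{X-X_0}<\Lambda\}$, with $\abs{\nabla\phi}\le C/\Lambda$ and $\abs{D^2\phi}\le C/\Lambda^2$.

Let $\hat u_\rho\le\hat v_\rho$ be the solutions with the data truncated to $\{\abs X<\rho\}$, for large $\rho$. Their difference has mass $\mu$ at all times. By \eqref{eq:Ito}, the process
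\begin{equation*}
 I_\rho(t)=\frac1\mu\int\phi\,(\hat v_\rho-\hat u_\rho)(t)\,dX
\end{equation*}
starts from $1$, and its drift and diffusion coefficients are bounded by $C/\Lambda^2$ and $C/\Lambda$. If $C_2$ is large, Doob's inequality shows that $I_\rho\ge\frac12$ on $[0,64p^2]$ with probability at least $\frac78$. Also $\PP(T_p\le64p^2)\ge\frac78$. So, with probability at least $\frac34$, we have $I_\rho\ge\frac12$ on $[0,T_p]$ for infinitely many integers $\rho$. On this event, \eqref{eq:ext} gives $\hat e\ge r-\Lambda$ on $[0,T_p]$. Finally, let $r\uparrow\hat e(0)$ along a sequence, and pass to the upper limit of the corresponding events.
\end{proof}

We now count the excursions that produce a lasting gain. Let $\ell_j^+$ be the smallest free level larger than $\ell_j$. It is regular, and $\ell_j^+\ge\ell_j+\kappa h_j$. We say that the $j$th excursion is \emph{good} if $h_j<\ell_j$ and the following three conditions hold.
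\begin{itemize}
 \item[(a)] There is a free level $\ell_j^-\in(\ell_j-a^3h_j,\ell_j)$ such that all excursions from levels in $[\ell_j^-,\ell_j)$ have depth less than $h_j/2$.
 \item[(b)] $\ell_j^+<\ell_j+2\kappa h_j$.
 \item[(c)] $e(T_{\ell_j^+})\ge e(t_j)-2C_2\kappa h_j$.
\end{itemize}
For $\bar\ell>0$, put
\begin{equation*}
 \Sigma(a,\bar\ell)=\sum\left\{\kappa h_j\,:\,j\mbox{ good},\ \ell_j\le\bar\ell\right\}.
\end{equation*}
This random variable is determined by $B$ up to time $T_{2\bar\ell}$.

\begin{lemma}\label{lem:good}
For all sufficiently small $a$ and all $\bar\ell>0$:
\begin{itemize}
 \item[(i)] almost surely, $e(t)\ge\dfrac{c_1}{2C_1a}\,\Sigma(a,\bar\ell)$ for all $t>T_{2\bar\ell}$;
 \item[(ii)] $\PP\bigl(\Sigma(a,\bar\ell)\ge\bar\ell/16\bigr)\ge1/32$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that if $i$ and $j$ are good and $\ell_i<\ell_j$, then
\begin{equation}\label{eq:disjoint}
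 \ell_i^+<\ell_j.
\end{equation}
If $\ell_i<\ell_j^-$, then $\ell_i^+\le\ell_j^-<\ell_j$. Otherwise $h_i<h_j/2$ by (a), and so $\ell_i^+<\ell_j+\kappa h_j$ by (b). No level in $[\ell_j,\ell_j+\kappa h_j)$ is regular, so \eqref{eq:disjoint} holds in this case too.

(i). Take finitely many good excursions with levels at most $\bar\ell$, and relabel them $1,\dots,n$ in increasing order of level. Put $\ell_0^+=0$. By (a), the interval $(\ell_j-a^3h_j,\ell_j)$ contains a regular level $\ell$. By \eqref{eq:disjoint}, we may assume that $\ell\ge\ell_{j-1}^+$, replacing $\ell$ by $\ell_{j-1}^+$ if necessary. Lemmas~\ref{lem:advance}, \ref{lem:free} and \ref{lem:gain}, together with (c) and \eqref{eq:kappa}, give
\begin{equation*}
 e(T_{\ell_j^+})\ge e(T_\ell)+(c_1a-2C_2\kappa)h_j\ge e(T_{\ell_{j-1}^+})+\tfrac12c_1ah_j
\end{equation*}
for small $a$. Since $\ell_n^+<2\bar\ell$, Lemma~\ref{lem:advance} also gives $e(t)\ge e(T_{\ell_n^+})$. Sum over $j$, and use $e(0)=0$ and $a/\kappa=1/(C_1a)$.

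(ii). We compute $\EE\Sigma$ by Mecke's formula \cite[Theorem~4.1]{LP} for the Poisson process of excursions. Fix $0<h<\ell$, and insert into $B$, at time $T_\ell$, an additional excursion of depth $h$. We need a lower bound for the probability that the inserted excursion is good. The insertion only removes $(\ell,\ell+\kappa h)$ from the set $\Z$ of the original path.

Let $\ell^-$ be the smallest element of $\Z$ in $[\ell-a^3h,\infty)$, and let $E=\{\ell^-<\ell\}$. By \eqref{eq:arcsine}, for small $a$,
\begin{equation*}
 \PP(E)\ge\tfrac12\left(a^3h/\ell\right)^\kappa.
\end{equation*}
The time $T_{\ell^-}$ is a stopping time. Since $\ell^-$ is free, no interval removed by an earlier excursion extends beyond $\ell^-$. So, given the past at $T_{\ell^-}$, the later excursions and free levels are those of a new Brownian motion started at $\ell^-$.

Condition on $E$. The probability that some excursion from a level in $[\ell^-,\ell)$ has depth at least $h/2$ is at most $2a^3$. For small $a$ we have $a^3\le\kappa$, and hence $\ell+2\kappa h-\ell^-\le3\kappa h$. By \eqref{eq:arcsine}, $\Z$ meets $(\ell+\kappa h,\ell+2\kappa h)$ with probability at least $3^{-\kappa}\sin(\pi\kappa)/(\pi\kappa)$. Thus (a) and (b) both hold with conditional probability at least $\frac34$, if $a$ is small.

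Next, condition on the modified path up to the end of the inserted excursion. This determines $E$ and the values of $u$ and $v$ at that time, and the rest of the path is an independent Brownian motion. By Lemma~\ref{lem:retreat} with $p=2\kappa h$, the conditional probability that (b) holds and (c) fails is at most $\frac14$.

Altogether, the inserted excursion is good with probability at least $\frac12\PP(E)$. Therefore
\begin{equation*}
 \EE\Sigma\ge\int_0^{\bar\ell}\!\int_0^\ell\kappa h\cdot\frac14\left(\frac{a^3h}{\ell}\right)^{\kappa}\frac{dh}{h^2}\,d\ell
 =\frac{a^{3\kappa}}4\,\bar\ell\ge\frac{\bar\ell}8,
\end{equation*}
because $a^{3\kappa}\to1$ as $a\to0$. By \eqref{eq:disjoint}, the intervals $(\ell_j,\ell_j+\kappa h_j)$ whose lengths make up $\Sigma$ are disjoint subsets of $(0,2\bar\ell)$. So $\Sigma\le2\bar\ell$, and
\begin{equation*}
 \bar\ell/8\le\EE\Sigma\le\bar\ell/16+2\bar\ell\,\PP(\Sigma\ge\bar\ell/16).\qedhere
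\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
For large integers $k$, take $a=k^{-2}$ and $\bar\ell=k^{-1}$, and let $E_k$ be the event in Lemma~\ref{lem:good}~(ii). Then $\PP(\limsup E_k)\ge1/32$. The event $E_k$ is determined by $B$ up to time $T_{2/k}$, and $T_{2/k}\downarrow0$. By Blumenthal's zero--one law, almost surely infinitely many of the $E_k$ occur.

Fix such a path and any $t>0$. If $E_k$ occurs and $T_{2/k}<t$, then Lemma~\ref{lem:good}~(i) gives $e(t)\ge c_1k/(32C_1)$ for the solutions corresponding to $a=k^{-2}$. The shear does not alter the half-spaces $\{x_2>r\}$ or the number $\sigma_2$. So Lemma~\ref{lem:reduction} yields, in the coordinates fixed before the shear,
\begin{equation*}
 \Ran_t(z)\ge\frac{c_1k}{32C_1}+\sigma_2B(t)
\end{equation*}
for infinitely many $k$. Hence $\Ran_t(z)=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
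Fix a path and a time with $\Ran_t(z)=\infty$. We may assume $\varepsilon<1$. There are data $u_0,v_0\in\U$ whose solutions at time $t$ do not agree on some ball $D$, at distance more than $R+2$ from the support of $u_0-v_0$. By \eqref{eq:contr}, this persists after truncating and mollifying the data, with $R+1$ in place of $R+2$.

Write $v_0-u_0=\sum_{i=1}^n\chi_i\,(v_0-u_0)$, where $(\chi_i)$ is a smooth partition of unity subordinate to balls of radius $\varepsilon$ centered in the support of $v_0-u_0$. The functions $u_0+\sum_{i\le k}\chi_i\,(v_0-u_0)$, $0\le k\le n$, belong to $\U\cap C_c^\infty(\R^d)$ and lead from $u_0$ to $v_0$. The solutions of two consecutive ones do not agree on $D$. A translation gives (i).

Statement (ii) follows from (i) and \eqref{eq:BVrange}. If the ranges in (iii) stayed below some $R_0$ along a subsequence, then the limit would contradict (i) with $R=R_0+1$ and $\varepsilon<1$.
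\end{proof}

\end{document}
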